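\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}

\title{\Large On the classification of one-loop fixed points of scalar field
theories in $4-\vep$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

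\begin{abstract}
We classify, without any symmetry assumption, the real one-loop fixed points of
three scalar fields with quartic interaction in $4-\vep$ dimensions. Up to an
orthogonal change of fields there are exactly nine, and the fully interacting
ones are the $O(3)$, cubic and biconical fixed points. This answers a question
of Rychkov and Stergiou. We also classify the fixed points of four fields with
equal anomalous dimensions, and we bound the anomalous dimensions of operators
without derivatives independently of the number of fields. The proofs use two
positivity properties of symmetric four-tensors and the fact that a fixed point
commutes with an algebraic curvature tensor. For three fields this produces the
symmetries that have usually been assumed.
\end{abstract}

\section{Introduction}

The $\vep$-expansion of Wilson and Fisher \cite{WF} describes a continuous phase
transition by a fixed point of the renormalization group in $4-\vep$ dimensions.
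For an order parameter $x\in\R^N$ with a general quartic interaction, the theory
was developed in \cite{BLZ}, \cite{ZW}, \cite{Mi}, and more recently in
\cite{OS1}, \cite{RS}, \cite{HT}, \cite{OS2}. The interaction is given by a real
totally symmetric tensor $\ld_{ijkl}$, which we identify with the quartic form
\[
\ld(x)=\sum_{i,j,k,l}\ld_{ijkl}\,x_ix_jx_kx_l .
\]
With the coupling measured in units of $16\pi^2\vep$, the one-loop beta function
vanishes if and only if
\[
\ld_{ijkl}=\sum_{m,n}\big(\ld_{ijmn}\ld_{klmn}+\ld_{ikmn}\ld_{jlmn}
+\ld_{ilmn}\ld_{jkmn}\big),\qquad 1\le i,j,k,l\le N. \tag{FP}
\]
Thus the solutions of Eq.(FP) are the possible leading terms of perturbative
fixed points. This paper is concerned with finding all of them.

\medskip
\noindent{\bf Definition of fixed points.} {\it A fixed point is a real totally
symmetric solution $\ld$ of Eq.(FP). Two fixed points are equivalent if they
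differ by the action of $O(N)$. A fixed point is factorized if
$\ld(x)=\ld'(x')+\ld''(x'')$ for some nontrivial orthogonal splitting
$x=(x',x'')$, and it is fully interacting otherwise. It is isotropic if, for some
constant $c$,
\begin{equation}\label{iso}
\sum_{k,l,m}\ld_{iklm}\ld_{jklm}=c\,\delta_{ij}.
\end{equation}}

The left side of (\ref{iso}), multiplied by $\vep^2/12$, is the leading term of
the anomalous dimension matrix of the fields. So isotropy means that all fields
have the same leading anomalous dimension. It holds whenever the symmetry group
of $\ld$ acts irreducibly on $\R^N$, but it does not presuppose any symmetry.

A complete classification has been available only for $N=1$, where it is
immediate, and for $N=2$, where it is due to Osborn and Stergiou \cite{OS1}. For
$N=3$, three fully interacting fixed points have been known since the 1970s: the
$O(3)$ fixed point, the cubic one \cite{Ah} and the biconical one \cite{KNF}. Zia
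and Wallace \cite{ZW} treated the isotropic case. Rychkov and Stergiou
\cite[Section 3.4]{RS} asked for a rigorous proof that there are no further fixed
points with $N=3$; see also \cite[Section 1]{HT}. Numerical evidence was given by
Codello, Safari, Vacca and Zanusso \cite{CSVZ} and by Osborn and Stergiou
\cite{OS2}. For $N=4$, the fixed points with an irreducible symmetry group were
determined in \cite{TMTB} by going through the subgroups of $O(4)$. A similar
analysis for $N=5$ is in \cite{RR}.

The difficulty is the size of the system when no symmetry is imposed. For $N=3$,
Eq.(FP) consists of $15$ quadratic equations in $15$ unknowns, and rotations
remove only three of the unknowns. We get around this by regarding $\ld$ as an
operator $\Ld$ on symmetric matrices. Eq.(FP) then says that
\[
K=\Ld^2-\tfrac13\Ld
\]
is an algebraic curvature tensor, written as a quadratic form on symmetric
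matrices that vanishes on the matrices of rank one. In three dimensions a
curvature tensor has principal axes. Since $\Ld$ commutes with $K$, we obtain
\emph{linear} equations for $\ld$ in these axes.

We can now state the results.

\begin{theorem}\label{thm1}
Let $N=3$. Up to equivalence there are exactly nine fixed points. Six of them are
factorized:
\begin{gather*}
0,\qquad \tfrac13x_1^4,\qquad \tfrac13(x_1^4+x_2^4),\qquad
\tfrac13(x_1^4+x_2^4+x_3^4),\\
\tfrac3{10}(x_1^2+x_2^2)^2,\qquad \tfrac3{10}(x_1^2+x_2^2)^2+\tfrac13x_3^4 .
\end{gather*}
The other three are fully interacting. They are the $O(3)$, cubic and biconical
fixed points
\begin{gather}
\tfrac3{11}|x|^4,\qquad\quad \tfrac13|x|^4-\tfrac19(x_1^4+x_2^4+x_3^4),\notag\\
\frac{3(x_1^2+x_2^2)^2+6s\,(x_1^2+x_2^2)x_3^2+(s^2-4s+6)\,x_3^4}{s^2+10},
\label{bicon}
\end{gather}
where $s=1.3656\ldots$ is the only real root of $s^3-9s^2+28s-24$.
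\end{theorem}

\begin{theorem}\label{thm2}
Let $N=4$. Up to equivalence there are exactly five isotropic fixed points:
\[
0,\qquad \tfrac13\sum_{i=1}^4x_i^4,\qquad
\tfrac3{10}\big((x_1^2+x_2^2)^2+(x_3^2+x_4^2)^2\big),\qquad \tfrac14|x|^4,
\]
and the tetrahedral fixed point
\begin{equation}\label{tetra}
\tfrac17|x|^4+\tfrac5{21}\sum_{\alpha=1}^5x_\alpha^4
\qquad\text{on}\quad \{x\in\R^5:\ x_1+\dots+x_5=0\}\cong\R^4 .
\end{equation}
\end{theorem}

The last result concerns the spectrum at a fixed point. The one-loop anomalous
dimensions of the operators of degree $r$ in the fields, without derivatives, are
$\vep$ times the eigenvalues of
\[
D_r=\frac12\sum_{i,j,k,l}\ld_{ijkl}\,x_ix_j\,\partial_k\partial_l
\]
on homogeneous polynomials of degree $r$ (see e.g.\ \cite{OS1}, \cite{HT}).

\begin{theorem}\label{thm3}
Let $N\ge1$, $r\ge2$, and let $\ld$ be any fixed point. Then every eigenvalue
$\gamma$ of $D_r$ satisfies
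\[
\frac{1-\sqrt2}{2}\binom r2\le\gamma\le\frac{1+\sqrt2}{2}\binom r2 .
\]
In particular the eigenvalues of the stability matrix $D_4-1$ lie in
$[\,2-3\sqrt2,\ 2+3\sqrt2\,]$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} proves that the list found numerically in \cite{CSVZ},
\cite{OS2} is complete. No computer calculation enters the proof. Theorem
\ref{thm2} replaces the group-theoretic hypothesis of \cite{TMTB} by the weaker
condition (\ref{iso}). That condition cannot be dropped, since three fully
interacting anisotropic fixed points with $N=4$ were found in \cite{CSVZ}. We do
not classify the anisotropic fixed points with $N=4$. The appearance of symmetry
in our proofs depends on the low dimension; for asymmetric fixed points with more
fields see \cite{Be}.
\end{remark}

\begin{remark}
Hogervorst and Toldo \cite{HT} obtained bounds on averages of anomalous
dimensions. For a single eigenvalue, the bound $\sum\ld_{ijkl}^2\le N/8$ of
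\cite{RS} gives $|\gamma|\le\binom r2\sqrt{N/8}$, and Theorem \ref{thm3} removes
the dependence on $N$. We do not claim that its constants are optimal. For $r=2$,
however, the upper bound $1.207\ldots$ cannot be lowered below $1$, because the
$O(N)$ fixed point has the eigenvalue $(N+2)/(N+8)$.
\end{remark}

Section 2 contains the identities and inequalities that hold for every $N$, and
the proof of Theorem \ref{thm3}. In Section 3 we show that every fixed point with
$N=3$ is invariant under three orthogonal reflections. Theorems \ref{thm1} and
\ref{thm2} are proved in Section 4, apart from the check that the listed forms
are pairwise inequivalent fixed points, which is made in the Appendix.

\section{Positivity Estimates}

Let $\cS$ be the space of real symmetric $N\times N$ matrices, and let $\cS_0$ be
the subspace of traceless ones. We use the inner product $\la A,B\ra=\tr(AB^T)$
and its norm $\|\cdot\|$. The identity matrix is $I$. The trace of an operator on
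$\cS$ or $\cS_0$ is written $\Tr$, and a scalar operator is written as a number.
There is no summation convention.

A totally symmetric tensor $\ld$ defines matrices $L_{ij}\in\cS$ and a
self-adjoint operator $\Ld$ on $\cS$ by
\[
(L_{ij})_{kl}=\ld_{ijkl},\qquad (\Ld A)_{ij}=\sum_{k,l}\ld_{ijkl}A_{kl}.
\]
Then $\ld(x)=\la\Ld(xx^T),xx^T\ra$ and $\Tr\Ld^2=\sum\ld_{ijkl}^2$. An operator
that arises in this way will also be called totally symmetric. Eq.(FP) reads
\begin{equation}\label{FPL}
\ld_{ijkl}=\la L_{ij},L_{kl}\ra+\la L_{ik},L_{jl}\ra+\la L_{il},L_{jk}\ra .
\end{equation}

\begin{lemma}\label{lem:K}
Let $\ld$ be totally symmetric and let $K=\Ld^2-\frac13\Ld$. The following are
equivalent.

(1) $\ld$ is a fixed point.

(2) $\la K(xx^T),xx^T\ra=0$ for all $x\in\R^N$.

(3) $\|(6\Ld-1)(xx^T)\|=|x|^2$ for all $x\in\R^N$.
\end{lemma}

\begin{proof}
Both sides of Eq.(FP) are totally symmetric. They therefore agree if and only if
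their quartic forms agree, that is, $\ld(x)=3\|\Ld(xx^T)\|^2$. This is (2).
Condition (3) is the same as (2), because $(6\Ld-1)^2=36K+1$.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $Q$ be a totally symmetric operator on $\cS$.

(1) $\Tr Q=\la QI,I\ra$.

(2) If $Q$ is positive semidefinite, then $\|QI\|^2\ge\Tr Q^2$.

(3) If $Q$ is an orthogonal projection of rank $n$, then its quartic form is
$x_1^4+\dots+x_n^4$ in suitable orthonormal coordinates.
\end{lemma}

\begin{proof}
Let $M_a$ be an orthonormal basis of eigenvectors, with eigenvalues $q_a$. By
total symmetry,
\[
Q_{ijkl}=\sum_aq_a(M_a)_{ij}(M_a)_{kl}=\sum_aq_a(M_a)_{ik}(M_a)_{jl},
\]
so $QA=\sum_aq_aM_aAM_a$ for $A\in\cS$. In particular $QI=\sum_aq_aM_a^2$, and
taking the trace gives (1). The same formula gives
\begin{align}
\frac12\sum_{a,b}q_aq_b\|M_aM_b-M_bM_a\|^2
&=\sum_{a,b}q_aq_b\big(\tr(M_a^2M_b^2)-\tr(M_aM_bM_aM_b)\big)\notag\\
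&=\|QI\|^2-\Tr Q^2,\label{comm}
\end{align}
which proves (2).

If $Q$ is a projection, then $\|QI\|^2=\la QI,I\ra=\Tr Q=\Tr Q^2$. By
(\ref{comm}), the matrices $M_a$ with $q_a=1$ commute. Choose coordinates in
which they are all diagonal. Then $Q_{ijkl}=0$ for $i\ne j$, so by total symmetry
only the components $Q_{iiii}$ can be nonzero. These are eigenvalues of $Q$, and
(3) follows.
\end{proof}

The next lemma is a Perron--Frobenius argument for a completely positive map
(compare \cite{EH}). The quadratic form of (\ref{Xi}) at the matrix $I$ gives the
bound $\Tr\Ld^2\le N/8$ of \cite{RS}. We use it at all positive semidefinite
matrices.

\begin{lemma}\label{lem:CP}
Let $\ld$ be a fixed point and define $\Xi A=\sum_{m,n}L_{mn}AL_{mn}$ for
$A\in\cS$. Then
\begin{equation}\label{Xi}
2\,\Xi=\Ld-\Ld^2=\tfrac14-\big(\Ld-\tfrac12\big)^2,
\end{equation}
and the spectrum of $\Ld$ is contained in
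$\big[\frac{1-\sqrt2}2,\frac{1+\sqrt2}2\big]$.
\end{lemma}

\begin{proof}
Multiplying Eq.(FP) by $A_{kl}$ and summing gives $\Ld A=\Ld^2A+2\,\Xi A$, which
is (\ref{Xi}). In particular $\Xi\le\frac18$. Given $A\in\cS$, choose coordinates
in which $A=\diag(a_i)$, and put $|A|=\diag(|a_i|)$. Then
\[
\la\Xi A,A\ra=\sum_{i,k}a_ia_k\sum_{m,n}\ld_{ikmn}^2
\ge-\la\Xi|A|,|A|\ra\ge-\tfrac18\|A\|^2 .
\]
So $\Xi\ge-\frac18$, and (\ref{Xi}) yields $(\Ld-\frac12)^2\le\frac12$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Identify a homogeneous polynomial of degree $r$ with its totally symmetric
coefficient tensor $w$. The tensor $D_rw$ is obtained by applying $\binom r2\Ld$
to the first two indices of $w$ and then symmetrizing. Hence $D_r$ is
self-adjoint for the Euclidean inner product of tensors, and
\[
\la D_rw,w\ra=\binom r2\sum_{i_3,\dots,i_r}
\la\Ld A_{i_3\dots i_r},A_{i_3\dots i_r}\ra,\qquad
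(A_{i_3\dots i_r})_{kl}=w_{kl\,i_3\dots i_r}.
\]
Since $\sum\|A_{i_3\dots i_r}\|^2=\la w,w\ra$, the bounds follow from Lemma
\ref{lem:CP}.
\end{proof}

\section{Existence of Reflection Symmetries}

Throughout this section $N=3$. For an orthonormal basis $e_1,e_2,e_3$ and
$\{i,j,k\}=\{1,2,3\}$ we write
\[
E_i=e_ie_i^T,\qquad F_k=e_ie_j^T+e_je_i^T .
\]
We first find one reflection symmetry, and then show that it forces two more.

\begin{lemma}\label{lem:one}
Every fixed point with $N=3$ is invariant under $x_3\mapsto-x_3$ in suitable
orthonormal coordinates.
\end{lemma}

\begin{proof}
We have to find coordinates in which
\begin{equation}\label{odd}
\ld_{1123}=\ld_{2223}=\ld_{3323}=0,\qquad \ld_{1113}=\ld_{2213}=\ld_{3313}=0 .
\end{equation}
The quadratic forms on $\cS$ make up a space of dimension $21$. Evaluation at
$xx^T$ maps it onto the space of quartic forms, which has dimension $15$. The
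kernel thus has dimension $6$, and so it is spanned by the six entries of the
cofactor matrix $\cof A$. By Lemma \ref{lem:K} there is an $S\in\cS$ such that
\[
\la KA,A\ra=2\la S,\cof A\ra,\qquad A\in\cS .
\]
Since $\cof(OAO^T)=O(\cof A)O^T$ for $O\in O(3)$, we may assume that
$S=\diag(s_1,s_2,s_3)$. Then, for $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{Kact}
KE_i=s_kE_j+s_jE_k,\qquad KF_k=-s_kF_k .
\end{equation}
After permuting the axes we are in one of four cases. Indeed, suppose that at
most one $s_i$ vanishes and that the $s_i$ are not all equal. Then we reach Case
1 by taking for $s_3$ the vanishing value if there is one, and otherwise a value
that occurs only once.

\medskip
\noindent{\bf Case 1:} $s_1,s_2\notin\{0,s_3\}$. Since $\Ld$ commutes with $K$,
we have $(K+s_1)\Ld F_1=0$. By (\ref{Kact}), $K$ preserves the space of diagonal
matrices and its orthogonal complement. On the diagonal matrices the determinant
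of $K+s_1$ is
\[
\det\begin{pmatrix}s_1&s_3&s_2\\ s_3&s_1&s_1\\ s_2&s_1&s_1\end{pmatrix}
=-s_1(s_2-s_3)^2\ne0 .
\]
So the diagonal entries $2\ld_{ii23}$ of $\Ld F_1$ vanish. This is the first half
of (\ref{odd}). The same argument for $F_2$ gives the second half.

\medskip
\noindent{\bf Case 2:} $s_1=s_2=0\ne s_3$. Now $E_1,E_2$ lie in the range of $K$
and $E_3$ lies in its kernel. These two subspaces are orthogonal and invariant
under $\Ld$. For $a=1,2$ we get
\[
\ld_{aa33}=\la\Ld E_a,E_3\ra=0,\qquad
\la L_{aa},L_{33}\ra=\la\Ld E_a,\Ld E_3\ra=0 .
\]
The component $aa33$ of (\ref{FPL}) becomes $0=2\|L_{a3}\|^2$. Hence
$L_{13}=L_{23}=0$, which implies (\ref{odd}).

\medskip
\noindent{\bf Case 3:} $S=0$. Then $3\Ld$ is an orthogonal projection, and Lemma
\ref{lem:Q}(3) gives the required coordinates.

\medskip
\noindent{\bf Case 4:} $S=\sigma I$ with $\sigma\ne0$. Then
$KA=\sigma((\tr A)I-A)$, so we are free to choose new axes. The operator $K$
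equals $2\sigma$ on $\R I$ and $-\sigma$ on $\cS_0$. Hence $\Ld I=zI$ for some
$z$, and $\Ld$ has at most two distinct eigenvalues on $\cS_0$.

The restriction of $\ld(x)$ to the unit sphere has a critical point at which its
Hessian is neither positive definite nor negative definite. Otherwise every
critical point would be a nondegenerate extremum, and hence a zero of index $+1$
of the gradient. Since $\ld(-x)=\ld(x)$, there would be at least four of these,
contrary to the Poincar\'e--Hopf theorem.

Take such a point as $e_3$, so that $\ld_{1333}=\ld_{2333}=0$, and rotate about
$e_3$ to make $\ld_{1233}=0$. Then
\[
\Ld E_3=\diag(u,v,a),
\]
and the eigenvalues of the Hessian are $4(3u-a)$ and $4(3v-a)$. The operator
$\Ld$ maps each of $I$, $E_3$ and $\Ld E_3$ to a diagonal matrix. For the last
one this follows from $\Ld^2E_3=KE_3+\frac13\Ld E_3$. If $u\ne v$, these three
matrices span all the diagonal matrices. Then every $\Ld E_i$ is diagonal, and
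(\ref{odd}) holds.

If $u=v$, the choice of $e_3$ forces $a=3u$. Then $\Ld E_3=u(I+2E_3)$ and
$z=\la\Ld E_3,I\ra=5u$, so
\[
\Ld(3E_3-I)=2u\,(3E_3-I).
\]
By Lemma \ref{lem:Q}(1), the trace of $\Ld$ on the five-dimensional space $\cS_0$
is $3z-z=10u$. Thus $2u$ is both an eigenvalue on $\cS_0$ and the mean of the
eigenvalues there. As these take at most two values, $\Ld=2u$ on $\cS_0$. So
$\ld$ is invariant under all of $O(3)$.
\end{proof}

\begin{proposition}\label{prop:even}
Let $\ld$ be a fixed point with $N=3$ that is invariant under $x_3\mapsto-x_3$.
After a rotation about $e_3$, $\ld(x)$ is even in each of $x_1,x_2,x_3$.
Consequently every fixed point with $N=3$ is equivalent to one that is even in
each variable.
\end{proposition}

\begin{proof}
Rotate about $e_3$ so that $\ld_{1233}=0$, and write
\[
a_i=\ld_{iiii},\quad u=\ld_{1133},\quad v=\ld_{2233},\quad w=\ld_{1122},\quad
p=\ld_{1112},\quad q=\ld_{1222}.
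\]
If $u=v$, further rotations about $e_3$ preserve $u$, $v$ and $\ld_{1233}=0$. In
that case we choose $e_1$ to maximize $\ld$ on the unit circle of the plane
$x_3=0$, so that $p=0$. We must show that $p=q=0$ in all cases.

We have $L_{33}=\diag(u,v,a_3)$, $L_{13}=uF_2$, $L_{23}=vF_1$ and
\[
L_{11}=\begin{pmatrix}a_1&p&0\\p&w&0\\0&0&u\end{pmatrix},\quad
L_{22}=\begin{pmatrix}w&q&0\\q&a_2&0\\0&0&v\end{pmatrix},\quad
L_{12}=\begin{pmatrix}p&w&0\\w&q&0\\0&0&0\end{pmatrix}.
\]
Put $T=\left(\begin{smallmatrix}a_1&w\\w&a_2\end{smallmatrix}\right)$. The
components $1233$; $1112$ and $1222$; $1133$ and $2233$; and $1122$ of
(\ref{FPL}) are, in this order,
\begin{align}
0&=pu+qv,\label{e1}\\
T\binom pq&=\Big(\frac13-2w\Big)\binom pq,\label{e2}\\
T\binom uv&=(1-a_3)\binom uv-4\binom{u^2}{v^2},\label{e3}\\
w&=(a_1+a_2+4w)w+uv+2(p^2+pq+q^2).\label{e4}
\end{align}
Suppose that $(p,q)\ne(0,0)$. Take the inner product of (\ref{e3}) with $(p,q)$.
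By (\ref{e1}), (\ref{e2}) and the symmetry of $T$, we get $pu^2+qv^2=0$. Together
with (\ref{e1}) this gives $uv(u-v)=0$.

If $u=v$, then $p=0\ne q$, and the first row of (\ref{e2}) gives $w=0$. If
$u\ne v$, then exactly one of $u,v$ vanishes, and the corresponding row of
(\ref{e3}) gives $w=0$. In both cases $w=0$ and $uv\ge0$. The left side of
(\ref{e4}) is then zero and its right side is positive, a contradiction. The last
assertion now follows from Lemma \ref{lem:one}.
\end{proof}

\section{Classification of Fixed Points}

We treat $N=3$ first, since Proposition \ref{prop:even} has reduced that case to
six equations in six unknowns.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
We show that every fixed point is equivalent to one in the list. The remaining
assertions are checked in Section 5.1. By Proposition \ref{prop:even} we may
assume that $\ld$ is even in each variable. For $\{i,j,k\}=\{1,2,3\}$ put
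\[
B_i=6\ld_{iiii}-1,\qquad X_k=6\ld_{iijj}.
\]
Only the components $iiii$ and $iijj$ of (\ref{FPL}) are nontrivial, and they
become
\begin{gather}
B_i^2+X_j^2+X_k^2=1,\label{s1}\\
X_k(B_i+B_j+4X_k-4)+X_iX_j=0 .\label{s2}
\end{gather}
We will also use the fact that the rotation by $\pi/4$ acts on the forms
$a(x_1^4+x_2^4)+6w\,x_1^2x_2^2$ by
\begin{equation}\label{rot}
(a,w)\mapsto\Big(\frac{a+3w}2,\ \frac{a-w}2\Big).
\end{equation}

\noindent{\bf Step 1.} Suppose that some $X_k$ vanishes. By (\ref{s2}) a second
one vanishes, say $X_1=X_2=0$. Then $B_3=\pm1$, that is,
$\ld_{3333}\in\{0,\frac13\}$. If also $X_3=0$, all $B_i$ equal $\pm1$, and we get
the first four forms of the list.

If $X_3\ne0$, then $B_1^2=B_2^2=1-X_3^2$ and $B_1+B_2=4-4X_3$. When $B_1=-B_2$,
this gives $X_3=1$. When $B_1=B_2$, it gives $4(1-X_3)^2=1-X_3^2$. Hence
\[
(B_1,B_2,X_3)=(0,0,1)\qquad\text{or}\qquad
(B_1,B_2,X_3)=\big(\tfrac45,\tfrac45,\tfrac35\big).
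\]
In the plane $x_3=0$, the first solution is a rotation of $\frac13(x_1^4+x_2^4)$,
by (\ref{rot}). The second is $\frac3{10}(x_1^2+x_2^2)^2$. So $\ld$ is equivalent
to one of the six factorized forms.

From now on $X_1X_2X_3\ne0$. Equation (\ref{s2}), and the difference of two such
equations, give
\begin{equation}\label{sumdiff}
B_i+B_j=4-4X_k-\frac{X_iX_j}{X_k},\qquad
B_i-B_j=(X_i-X_j)\Big(4-\frac{X_k}{X_i}-\frac{X_k}{X_j}\Big).
\end{equation}

\noindent{\bf Step 2.} We prove that two of the $X_k$ are equal. Suppose that
they are distinct. Let $\sigma_1,\sigma_2,\sigma_3$ be their elementary symmetric
functions, and put $\eta=\sum_k1/X_k=\sigma_2/\sigma_3$. By (\ref{s1}),
$B_i^2-B_j^2=X_i^2-X_j^2$. Inserting (\ref{sumdiff}) and dividing by $X_i-X_j$,
we find
\[
\Big(4-4X_k-\frac{X_iX_j}{X_k}\Big)\Big(4-\frac{X_k}{X_i}-\frac{X_k}{X_j}\Big)
=X_i+X_j .
\]
The term $X_i+X_j$ cancels on expanding the left side, and what remains is
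\begin{equation}\label{each}
(1-X_k)(5-\eta X_k)=\frac{X_iX_j}{X_k}=\frac{\sigma_3}{X_k^2},\qquad k=1,2,3 .
\end{equation}
So the three distinct numbers $1/X_k$ are roots of
$\sigma_3Y^4-5Y^2+(5+\eta)Y-\eta$. This polynomial has no cubic term, so its
fourth root is $-\eta$. Therefore
\[
\sigma_3Y^4-5Y^2+(5+\eta)Y-\eta=(\sigma_3Y^3-\sigma_2Y^2+\sigma_1Y-1)(Y+\eta).
\]
Comparing coefficients gives $\sigma_1\eta=6+\eta$ and
$\sigma_2\eta=\sigma_1+5$. In particular $\eta\ne0$. With $t=1/\eta$ we obtain
\begin{equation}\label{sig}
\sigma_1=1+6t,\quad \sigma_2=6t(1+t),\quad \sigma_3=6t^2(1+t),\quad
\sum_kX_k^2=1+24t^2 .
\end{equation}
Thus the numbers $\xi_k=X_k/t$ are the roots of
\[
f(\xi)=t\xi^3-(1+6t)\xi^2+6(1+t)(\xi-1).
\]

By (\ref{sumdiff}) and (\ref{each}), $B_i+B_j=(1-X_k)(\eta X_k-1)$. Summing over
$k$ and using (\ref{sig}) gives $B_1+B_2+B_3=2-9t$, and hence
\[
B_k=t\xi_k^2-(1+t)\xi_k+3-9t .
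\]
The polynomial identity
\[
\big(t\xi^2-(1+t)\xi+3-9t\big)^2-t^2\xi^2=(t\xi+4t-1)f(\xi)+105t^2-36t+3
\]
now shows that $B_k^2-X_k^2=105t^2-36t+3$. On the other hand, (\ref{s1}) and
(\ref{sig}) give $B_k^2-X_k^2=-24t^2$. So
\[
0=43t^2-12t+1=(6t-1)^2+7t^2,
\]
which is impossible for real $t$.

\medskip
\noindent{\bf Step 3.} We may now assume that $X_1=X_2=X$, and we write $X_3=Z$.
By (\ref{sumdiff}), $B_1=B_2=B$. The system (\ref{s1})--(\ref{s2}) becomes
\begin{equation}\label{ax}
\begin{gathered}
B^2+X^2+Z^2=1,\qquad B_3^2+2X^2=1,\\
X^2=Z(4-4Z-2B),\qquad B_3=4-4X-Z-B .
\end{gathered}
\end{equation}
Eliminating $X^2$ between the first and third equations gives
\[
(B+Z-1)(B-3Z+1)=0 .
\]

\noindent{\bf Case 1:} $B=1-Z$. Then $B_3=3-4X$, and the second equation of
(\ref{ax}) reads $2(3X-2)^2=0$. So $X=\frac23$ and $B_3=\frac13$. The third
equation gives $Z(1-Z)=\frac29$. For $Z=\frac23$ we have $\ld_{iiii}=\frac29$ and
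$\ld_{iijj}=\frac19$ for all $i\ne j$, which is the cubic fixed point. For
$Z=\frac13$ we have $(\ld_{1111},\ld_{1122})=(\frac5{18},\frac1{18})$. The
rotation (\ref{rot}) takes this pair to $(\frac29,\frac19)$ and does not change
the terms containing $x_3$. So we get the cubic fixed point again.

\medskip
\noindent{\bf Case 2:} $B=3Z-1$. Put $s=X/Z$. The last two equations of
(\ref{ax}) give
\begin{equation}\label{param}
Z=\frac6{s^2+10},\qquad X=\frac{6s}{s^2+10},\qquad
B_3=\frac{5s^2-24s+26}{s^2+10},
\end{equation}
so that $\ld$ has the form (\ref{bicon}). The only equation left is
\[
0=B_3^2+2X^2-1=\frac{24\,(s-1)(s^3-9s^2+28s-24)}{(s^2+10)^2}.
\]
The root $s=1$ gives $\frac3{11}|x|^4$. The cubic factor equals
$(s-3)^3+(s-3)+6$, so it is strictly increasing and has exactly one real root.
That root gives the biconical fixed point.
\end{proof}

We turn to $N=4$, for which we need three lemmas. The first shows that isotropy
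implies the trace condition of \cite{BLZ}.

\begin{lemma}\label{lem:trace}
If $\ld$ is an isotropic fixed point with $N=4$, then $\Ld I=zI$ for some
$z\in\R$.
\end{lemma}

\begin{proof}
Condition (\ref{iso}) says that $\Xi I=cI$, and it gives $\Tr\Ld^2=4c$. By
(\ref{Xi}), $(\Ld-\frac12)^2I=\delta^2I$ with $\delta^2=\frac14-2c\ge0$. If $I$
is not an eigenvector of $\Ld$, then $\delta\ne0$ and both numbers
$\frac12\pm\delta$ are eigenvalues of $\Ld$. This leads to the contradiction
$\frac12+2\delta^2\le\Tr\Ld^2=\frac12-2\delta^2$.
\end{proof}

Next we recall the splitting that underlies the description of four-dimensional
curvature tensors in \cite{ST}. Identify $\R^4$ with the quaternions and $\R^3$
with the imaginary quaternions. Sending $u\otimes v$ to the linear map
$x\mapsto\frac12ux\bar v$ defines an isometry of $\R^3\otimes\R^3$ onto $\cS_0$,
which we use as an identification. The group $SO(4)$ then acts as
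$SO(3)\times SO(3)$, and the orthogonal map $x\mapsto\bar x$ exchanges the two
factors. For $|x|=1$ we have $x\cdot(ux\bar v)=u\cdot(xv\bar x)$, and so
\begin{equation}\label{rho}
xx^T=\tfrac14I+\tfrac12\rho(x).
\end{equation}
Here $\rho(x)\in\R^3\otimes\R^3$ is the matrix of the rotation
$v\mapsto xv\bar x$, which runs through all of $SO(3)$.

Let $\cU$ be the space of traceless symmetric $3\times3$ matrices. The space of
self-adjoint operators on $\R^3\otimes\R^3$ is the sum
\begin{equation}\label{dec}
\R\ \oplus\ (\cU\otimes1)\ \oplus\ (1\otimes\cU)\ \oplus\ (\cU\otimes\cU)\
\oplus\ (\mathfrak{so}_3\otimes\mathfrak{so}_3)
\end{equation}
of pairwise inequivalent irreducible representations of $SO(3)\times SO(3)$.
Their dimensions are $1,5,5,25,9$.

\begin{lemma}\label{lem:split}
Let $N=4$.

(1) For each $z\in\R$, restriction to $\cS_0$ is a bijection from the totally
symmetric operators $\Ld$ with $\Ld I=zI$ onto $\frac z3+\cU\otimes\cU$.

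(2) Let $T$ be self-adjoint on $\R^3\otimes\R^3$, and suppose that
$\la T\rho,\rho\ra$ is constant for $\rho\in SO(3)$. Then
$T=A\otimes1+1\otimes A'$ with $A,A'$ symmetric, and the constant is
$\frac13\Tr T$.
\end{lemma}

\begin{proof}
(1) The operator of the form $\frac z2|x|^4$ equals $z$ on $\R I$ and $\frac z3$
on $\cS_0$. Subtracting it, we may assume that $z=0$. The condition $\Ld I=0$
means that $\ld(x)$ is harmonic. The harmonic quartics make up an irreducible
representation of $SO(4)$ of dimension $25$, and restriction to $\cS_0$ is
injective and equivariant on it. By (\ref{dec}), the image is $\cU\otimes\cU$.

(2) The operators $T$ with the stated property form an invariant subspace, which
must be a sum of some of the terms in (\ref{dec}). We have
$\la(U\otimes V)\rho,\rho\ra=\tr(\rho^TU\rho V^T)$. For
$T=A\otimes1+1\otimes A'$ this gives the constant $\tr A+\tr A'=\frac13\Tr T$, so
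the first three terms occur. For a traceless matrix $U=V\ne0$, the function is
positive at the identity and has mean zero over $SO(3)$. So the last two terms do
not occur.
\end{proof}

The third lemma is a theorem of Blekherman on the cone dual to the sums of
squares of quadratic forms in four variables.

\begin{lemma}[\cite{Bl}; see also \cite{BHORS}]\label{lem:Bl}
Let $N=4$, and let $Q$ span an extreme ray of the convex cone of totally
symmetric positive semidefinite operators on $\cS$. Then either $Q$ has rank $6$,
or its quartic form is $(v\cdot x)^4$ for some $v\in\R^4$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
By Section 5.2, the five listed forms are pairwise inequivalent isotropic fixed
points. It is therefore enough to show that there are at most five equivalence
classes.

\medskip
\noindent{\bf Step 1.} Let $\ld$ be an isotropic fixed point. By Lemma
\ref{lem:trace}, $\Ld I=zI$. Put $h=2z-1$, and let $H$ be the restriction of
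$6\Ld-1$ to $\cS_0$. Then $(6\Ld-1)I=(3h+2)I$, and $H\in h+\cU\otimes\cU$ by
Lemma \ref{lem:split}(1). Lemma \ref{lem:K}(3) and (\ref{rho}) give
\[
(3h+2)^2+\|H\rho\|^2=4\qquad\text{for all }\rho\in SO(3).
\]
We apply Lemma \ref{lem:split}(2) to $H^2$. In particular
$\Tr H^2=-9h(3h+4)$. If $h=0$, then $H=0$ and $\ld=\frac14|x|^4$.

If $h\ne0$, then $G=H/h$ satisfies
\begin{equation}\label{G}
G\in1+\cU\otimes\cU,\qquad G^2=A\otimes1+1\otimes A'
\end{equation}
with $A,A'$ symmetric, and $h(\Tr G^2+27)=-36$. So $G$ determines $h$, and hence
$\ld$. It remains to show that (\ref{G}) has at most four solutions $G$ up to the
action of $O(4)$.

\medskip
\noindent{\bf Step 2.} We show that there is at most one solution for which $G^2$
is not scalar. Exchanging the factors if necessary, we may assume that $A$ is not
scalar. In the identity
\[
0=[G,G^2]=[G,A\otimes1]+[G,1\otimes A'],
\]
the first commutator is antisymmetric in the first factor and symmetric in the
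second. For the second commutator it is the other way round. So both vanish.

The matrix $A$ has a simple eigenvalue, and we take its eigenvector as the third
axis of the first factor. Written in blocks with respect to that factor,
\[
G=\begin{pmatrix}C+U&V&0\\ V&C-U&0\\ 0&0&3-2C\end{pmatrix},
\]
where $C,U,V$ are symmetric $3\times3$ matrices with $\tr C=3$ and
$\tr U=\tr V=0$. By (\ref{G}), the off-diagonal blocks of $G^2$ are scalar, and
so are the differences of its diagonal blocks. The $(1,2)$ block is
$CV+VC+[U,V]$. Hence $[U,V]=0$, the matrices $CU+UC$ and $CV+VC$ are scalar, and
\begin{equation}\label{mu}
U^2+V^2-3(C-2)^2=\mu\qquad\text{for some }\mu\in\R .
\end{equation}

Rotate the second factor so that $W=U+iV=\diag(w_1,w_2,w_3)$. Then
$w_1+w_2+w_3=0$, and $CW+WC=2\kappa$ for some $\kappa\in\mathbb C$. In
components,
\begin{equation}\label{kappa}
C_{jj}w_j=\kappa,\qquad C_{jk}w_l=0\qquad(\{j,k,l\}=\{1,2,3\}).
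\end{equation}
A rotation of the first factor about its third axis multiplies $W$ and $\kappa$
by an arbitrary common phase.

\medskip
\noindent{\bf Case 1:} $W=0$. By (\ref{mu}), $(C-2)^2$ is scalar, and
$\tr(C-2)=-3$. The solution $C=1$ gives $G=1$ and is excluded. Otherwise
$C=\diag(-1,-1,5)$ after a rotation, and $G$ is block diagonal with blocks
\begin{equation}\label{blocks}
\diag(-1,-1,5),\qquad\diag(-1,-1,5),\qquad\diag(5,5,-7).
\end{equation}

\noindent{\bf Case 2:} exactly one $w_j$ vanishes. We may assume that
$W=\diag(w,-w,0)$ with $w>0$. By (\ref{kappa}), $\kappa=0$ and
$C_{11}=C_{22}=C_{13}=C_{23}=0$, so $C_{33}=3$. Now (\ref{mu}) gives $C_{12}=0$
and $w^2-12=-3$. Thus $G$ is diagonal with entries $\pm3$. Its square is scalar,
so this case is excluded.

\medskip
\noindent{\bf Case 3:} no $w_j$ vanishes. By (\ref{kappa}),
$C=\diag(\kappa/w_j)$. Since $\tr C=3$, we have $\kappa\ne0$, and we may assume
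that $\kappa>0$. The $w_j$ are then real. By (\ref{mu}) they are roots of
\[
w^4-\mu w^2-3(\kappa-2w)^2 .
\]
The four roots of this polynomial sum to zero. If $w_1,w_2,w_3$ were distinct,
the fourth root would be $0$, contrary to $\kappa\ne0$. So we may assume that
$W=\diag(w,w,-2w)$. From $\tr C=3$ we get $\kappa=2w$ and $C=\diag(2,2,-1)$. Then
(\ref{mu}) gives $w^2=4w^2-27$, so $w=3$. We obtain the blocks (\ref{blocks}) in
a different order, which is an equivalent solution.

\medskip
\noindent{\bf Step 3.} Suppose that $G^2$ is scalar. One solution is $G=1$. Any
other solution has two opposite eigenvalues. Let $P$ be the projection onto the
eigenspace of smaller dimension $n\in\{1,2,3,4\}$. Since $\Tr G=9$,
\[
G=\frac9{9-2n}(1-2P),\qquad P\in\frac n9+\cU\otimes\cU .
\]
By Lemma \ref{lem:split}(1), the operator $Q$ defined by $Q=P$ on $\cS_0$ and
$QI=\frac n3I$ is totally symmetric. It is positive semidefinite, and it
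determines $G$. Lemma \ref{lem:Q}(2) gives
\[
0\le\|QI\|^2-\Tr Q^2=\frac{4n^2}9-\Big(n+\frac{n^2}9\Big)=\frac{n(n-3)}3 .
\]
So $n=3$ or $n=4$. If $n=3$, then $Q$ is a projection of rank $4$, and it is
unique up to $O(4)$ by Lemma \ref{lem:Q}(3).

\medskip
\noindent{\bf Step 4.} We show that $Q$ is also unique up to $O(4)$ when $n=4$.
Its range $\cA$ has dimension $5$ and contains $I$, and
\begin{equation}\label{QX}
QX=X+\tfrac1{12}(\tr X)I,\qquad X\in\cA .
\end{equation}
The cone in Lemma \ref{lem:Bl} is closed and pointed, so $Q$ is a finite sum of
elements of extreme rays. Each summand has its range in $\cA$, and so has rank at
most $5$. By that lemma,
\begin{equation}\label{Qsum}
QX=\sum_\alpha m_\alpha\,(v_\alpha\cdot Xv_\alpha)\,v_\alpha v_\alpha^T,
\qquad X\in\cS,
\end{equation}
with $m_\alpha>0$ and pairwise nonparallel unit vectors $v_\alpha$. The matrices
$v_\alpha v_\alpha^T$ span $\cA$. Since $I\in\cA$, the $v_\alpha$ span $\R^4$. We
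number them so that $v_1,\dots,v_4$ is a basis of $\R^4$ and
$v_1v_1^T,\dots,v_5v_5^T$ is a basis of $\cA$. Write $v_5=\sum_{i\le4}c_iv_i$.

At least two $c_i$ are nonzero. If exactly two were nonzero, then $\cA$ would
contain all symmetric matrices supported on a plane. Let $x,y$ be an orthonormal
basis of that plane, and put $X=\frac12(xy^T+yx^T)$. By (\ref{QX}) and total
symmetry we would have
\[
\tfrac1{12}=\la Q(xx^T),yy^T\ra=\la QX,X\ra=\tfrac12 .
\]
So we may assume that $c_1c_2c_3\ne0$.

Now let $v=\sum_{i\le4}d_iv_i\ne0$ satisfy $vv^T\in\cA$. Then there is a $\tau$
such that $d_id_j=\tau c_ic_j$ for all $i\ne j$. If $\tau=0$, then $v$ is
parallel to one of $v_1,\dots,v_4$. If $\tau\ne0$, then the ratios $d_i/c_i$,
$i\le3$, have a common value $\theta$ with $\theta^2=\tau$, and
$d_4=\theta c_4$. So $v$ is parallel to $v_5$. It follows that the sum in
(\ref{Qsum}) has exactly five terms.

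Taking $X=I$ in (\ref{Qsum}) gives
$I=\frac34\sum_\beta m_\beta v_\beta v_\beta^T$. Next take
$X=v_\alpha v_\alpha^T$, and compare the coefficients of $v_\alpha v_\alpha^T$ in
(\ref{QX}) and (\ref{Qsum}). This gives $m_\alpha=1+m_\alpha/16$. Hence
\[
m_\alpha=\tfrac{16}{15},\qquad \sum_{\alpha=1}^5v_\alpha v_\alpha^T=\tfrac54I .
\]
The Gram matrix $\Gamma$ of the $v_\alpha$ therefore has the eigenvalue $\frac54$
four times and the eigenvalue $0$ once. So $\frac54-\Gamma$ is positive
semidefinite of rank one, and its diagonal entries equal $\frac14$. After changing
the signs of some $v_\alpha$, we get $v_\alpha\cdot v_\beta=-\frac14$ for all
$\alpha\ne\beta$. This determines the $v_\alpha$, and hence $Q$, up to $O(4)$.

Thus (\ref{G}) has at most four solutions up to $O(4)$: one from Step 2, the
solution $G=1$, and one for each of $n=3$ and $n=4$.
\end{proof}

\section{Appendix}

We check that the forms in Theorems \ref{thm1} and \ref{thm2} have the stated
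properties. All of them are known fixed points; compare the tables in
\cite[Section 3.2]{HT}.

\medskip
\noindent{\bf 5.1.} For a form that is even in each of three variables, Eq.(FP)
is equivalent to (\ref{s1})--(\ref{s2}). The values found in Steps 1 and 3 of the
proof of Theorem \ref{thm1} satisfy these equations. In particular, $B=3Z-1$ and
(\ref{param}) solve (\ref{ax}) whenever $(s-1)(s^3-9s^2+28s-24)=0$. So all nine
forms are fixed points.

In the order of the theorem, the invariant $\Tr\Ld=\sum_{i,j}\ld_{iijj}$ takes
the values
\[
0,\quad\frac13,\quad\frac23,\quad1,\quad\frac45,\quad\frac{17}{15},\quad
\frac{15}{11},\quad\frac43,\quad1+\frac4{s^2+10}.
\]
The polynomial $s^3-9s^2+28s-24$ equals $-4$ at $s=1$ and $30\sqrt2-42>0$ at
$s=\sqrt2$. Hence the last value lies strictly between $\frac43$ and
$\frac{15}{11}$, and the nine fixed points are pairwise inequivalent.

A factorized fixed point can be written as $\ld'(x_1,x_2)+ax_3^4$. By Proposition
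\ref{prop:even}, a rotation about $e_3$ makes it even in each variable, with
$X_1=X_2=0$. By Step 1 it is equivalent to one of the first six forms. So the
last three are fully interacting.

\medskip
\noindent{\bf 5.2.} The first three forms in Theorem \ref{thm2} are sums of fixed
points in separate variables, so they are fixed points. For the other two we
verify the equation $\ld(x)=3\|\Ld(xx^T)\|^2$.

For $\ld=\frac14|x|^4$ we have $12\Ld(xx^T)=|x|^2I+2xx^T$. The squared norm of
this matrix is $12|x|^4$, as required.

For (\ref{tetra}), let $f_\alpha$ be the projection of the $\alpha$th coordinate
vector of $\R^5$ onto the hyperplane. Then $f_\alpha\cdot x=x_\alpha$ and
$f_\alpha\cdot f_\beta=\delta_{\alpha\beta}-\frac15$, and
\[
21\,\Ld(xx^T)=|x|^2I+2xx^T+5\sum_\alpha x_\alpha^2f_\alpha f_\alpha^T .
\]
With $p_4=\sum_\alpha x_\alpha^4$, the squared norm of the right side is
\[
12|x|^4+10\big(\tfrac45|x|^4+2p_4\big)+\big(|x|^4+15p_4\big)=21|x|^4+35p_4 .
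\]
Hence $3\|\Ld(xx^T)\|^2=\frac17|x|^4+\frac5{21}p_4=\ld(x)$.

Taking the trace of $\Ld(xx^T)$ shows that the five forms satisfy $\Ld I=zI$,
with
\[
z=0,\quad\tfrac13,\quad\tfrac25,\quad\tfrac12,\quad\tfrac{10}{21}
\]
respectively. They are therefore isotropic, by (\ref{Xi}), and pairwise
inequivalent.

\begin{thebibliography}{99}

\bibitem{Ah} Aharony, A.: Critical behavior of anisotropic cubic systems.
Phys. Rev. B {\bf 8}, 4270--4273 (1973).

\bibitem{Be} Beem, C.: Asymmetric multiscalar fixed points from equiangular tight
frames. arXiv:2610.22923 (2026).

\bibitem{Bl} Blekherman, G.: Nonnegative polynomials and sums of squares.
J. Amer. Math. Soc. {\bf 25}, 617--635 (2012).

\bibitem{BHORS} Blekherman, G., Hauenstein, J., Ottem, J.C., Ranestad, K.,
Sturmfels, B.: Algebraic boundaries of Hilbert's SOS cones.
Compos. Math. {\bf 148}, 1717--1735 (2012).

\bibitem{BLZ} Br\'ezin, E., Le Guillou, J.C., Zinn-Justin, J.: Discussion of
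critical phenomena for general $n$-vector models.
Phys. Rev. B {\bf 10}, 892--900 (1974).

\bibitem{CSVZ} Codello, A., Safari, M., Vacca, G.P., Zanusso, O.: On critical
models with $N\le4$ scalars in $d=4-\epsilon$. arXiv:2008.04077 (2020).

\bibitem{EH} Evans, D.E., H{\o}egh-Krohn, R.: Spectral properties of positive
maps on $C^*$-algebras. J. London Math. Soc. (2) {\bf 17}, 345--355 (1978).

\bibitem{HT} Hogervorst, M., Toldo, C.: Bounds on multiscalar CFTs in the
$\vep$ expansion. arXiv:2010.16222 (2020).

\bibitem{KNF} Kosterlitz, J.M., Nelson, D.R., Fisher, M.E.: Bicritical and
tetracritical points in anisotropic antiferromagnetic systems.
Phys. Rev. B {\bf 13}, 412--432 (1976).

\bibitem{Mi} Michel, L.: Renormalization-group fixed points of general $n$-vector
models. Phys. Rev. B {\bf 29}, 2777--2783 (1984).

\bibitem{OS1} Osborn, H., Stergiou, A.: Seeking fixed points in multiple coupling
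scalar theories in the $\vep$ expansion. JHEP {\bf 05}, 051 (2018).

\bibitem{OS2} Osborn, H., Stergiou, A.: Heavy handed quest for fixed points in
multiple coupling scalar theories in the $\vep$ expansion.
JHEP {\bf 04}, 128 (2021).

\bibitem{RR} Rong, J., Rychkov, S.: Classifying irreducible fixed points of five
scalar fields in perturbation theory. arXiv:2306.09419 (2023).

\bibitem{RS} Rychkov, S., Stergiou, A.: General properties of multiscalar RG
flows in $d=4-\vep$. SciPost Phys. {\bf 6}, 008 (2019).

\bibitem{ST} Singer, I.M., Thorpe, J.A.: The curvature of 4-dimensional Einstein
spaces. In: {\it Global Analysis (Papers in Honor of K. Kodaira)}, 355--365.
Univ. Tokyo Press, Tokyo, 1969.

\bibitem{TMTB} Tol\'edano, J.-C., Michel, L., Tol\'edano, P., Br\'ezin, E.:
Renormalization-group study of the fixed points and of their stability for phase
transitions with four-component order parameters.
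Phys. Rev. B {\bf 31}, 7171 (1985).

\bibitem{WF} Wilson, K.G., Fisher, M.E.: Critical exponents in 3.99 dimensions.
Phys. Rev. Lett. {\bf 28}, 240--243 (1972).

\bibitem{ZW} Zia, R.K.P., Wallace, D.J.: On the uniqueness of $\phi^4$
interactions in two- and three-component spin systems.
J. Phys. A {\bf 8}, 1089--1096 (1975).

\end{thebibliography}
\end{document}
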